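\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\title{\textbf{Isometric embedding of negatively curved complete surfaces in Lorentz-Minkowski space with prescribed asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen and Yin showed that a complete simply connected surface with $K\le -C<0$ has an isometric embedding in $\R^{2,1}$ asymptotic to the light cone. We determine exactly which asymptotic data can replace the light cone for all such surfaces. We also replace the curvature bound by a sharp integral condition, which allows $K\le -c/r^2$ at infinity precisely when $c>2$. If $K\le -C$, or if the datum is continuous, the embedding is determined by the datum and its differential at one point.
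\end{abstract}

\section{Introduction}

By the solution of Weyl's problem \cite{Ni,Po}, every positively curved metric on the sphere is induced on a convex surface in $\R^3$. In contrast, the theorem of Hilbert and Efimov \cite{Ef} excludes from $\R^3$ all complete surfaces with $K\le -C_1<0$. In the space $\R^{2,1}$, with metric $dx_1^2+dx_2^2-dx_3^2$, the Gauss equation changes sign, and convexity corresponds to negative curvature. Chen and Yin \cite{CY} proved that every complete simply connected surface with $K\le-C_1$ is isometric to a smooth graph $x_3=Z(x)$, $x\in\R^2$, with
\begin{equation}\label{CY}
|x|\le Z(x)\le\sqrt{1/C_1+|x|^2}.
\end{equation}
They obtained uniqueness when $K$ is also bounded and uniformly H\"older continuous. They asked for the construction and classification of the embeddings that violate (\ref{CY}).

These other embeddings can be described by their behaviour at infinity. Throughout, $(M,g)$ is a smooth complete simply connected surface with $K<0$. An isometric immersion of $M$ in $\R^{2,1}$ is an embedding onto an entire graph, because the horizontal projection increases lengths. After a reflection $Z$ is convex, and we always assume this. The \emph{null support function} of the graph is
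\[
\ph(\theta)=\lim_{\rho\to\infty}\big(\rho-Z(\rho\theta)\big)=\sup_x\big(x\cdot\theta-Z(x)\big),\qquad\theta\in\mathbb S^1 .
\]
Thus (\ref{CY}) gives $\ph=0$. By a \emph{datum} we mean a lower semicontinuous function $\ph:\mathbb S^1\to\R\cup\{+\infty\}$ that is finite somewhere. We set
\[
E_\ph(x)=\max_\theta\big(x\cdot\theta-\ph(\theta)\big).
\]
The graph of $E_\ph$ bounds the domain of dependence of the surface, and takes the place of the light cone. We say that $\ph$ has a \emph{cusp} at $\theta_0$ if
\[
\ph(\theta_0)<\infty\quad\text{and}\quad\lim_{\theta\to\theta_0}\frac{\ph(\theta)-\ph(\theta_0)}{|\theta-\theta_0|}=+\infty .
\]

Entire graphs of constant curvature with given $\ph$ were constructed by Li \cite{Li}, Guan--Jian--Schoen \cite{GJS} and Bonsante--Seppi \cite{BS}, and were classified by Bonsante--Seppi--Smillie \cite{BSS1}. The last authors proved in \cite{BSS2} that an entire convex graph of bounded curvature is complete if $\ph$ has no cusp. They also showed that some cusps destroy completeness and others do not. This theory prescribes the curvature as a function of the normal, so it realizes a given metric only when the curvature is constant. Our purpose is to prescribe the metric and $\ph$ together.

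Fix $o\in M$, let $r=d(o,\cdot)$, and write $B_R=\{r<R\}$. Let $k:[0,\infty)\to(0,\infty)$ be nonincreasing and locally Lipschitz, and let $f''=kf$, $f(0)=0$, $f'(0)=1$. Our curvature assumption is
\begin{equation}\label{H}
K\le-k(r),\qquad\int_0^\infty\frac{dr}{f'(r)}<\infty .
\end{equation}
Define $H_k$ by $H_k(f(r))=f(r)+\int_r^\infty\big(f'-\sqrt{f'^2-1}\big)$.

\begin{thm}\label{t1}
Let $(M,g)$ satisfy (\ref{H}), and let $\ph$ be a datum without cusps. Then there is a smooth isometric embedding $X:M\to\R^{2,1}$ whose image is an entire graph with null support function $\ph$, and
\begin{equation}\label{pinch}
E_\ph(x)<Z(x)\le E_\ph(0)+H_k(|x|).
\end{equation}
\end{thm}

\begin{rem}
For $k\equiv C_1$ we have $H_k(\rho)=\sqrt{1/C_1+\rho^2}$, and the case $\ph=0$ is the theorem of Chen and Yin. If $k=c/r^2$ for large $r$, then $f$ grows like $r^a$ with $a(a-1)=c$. So (\ref{H}) holds whenever $K<0$ and $K\le-c/r^2$ outside a compact set for some $c>2$, while the integral diverges for $c\le2$. Lipschitz data have no cusps. Neither does a datum equal to $0$ on a Cantor set and to $+\infty$ elsewhere.
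\end{rem}

Both hypotheses of Theorem \ref{t1} are sharp.

\begin{thm}\label{t2}
i) If a datum $\ph$ has a cusp, then some complete simply connected surface with $K\le-1$ has no isometric embedding with null support function $\ph$.

ii) If $K=-k(r)$ and $\int_0^\infty dr/f'=\infty$, then no isometric embedding of $M$ lies inside a light cone. In particular, none has a bounded null support function.
\end{thm}

Our last result classifies the embeddings. Let $\Omega_\ph$ be the interior of the convex hull of $\{\ph<\infty\}$, a subset of the unit disc $\D$. The \emph{slope} of the plane $x_3=y\cdot x$ is $y$.

\begin{thm}\label{t3}
Let $(M,g)$ satisfy (\ref{H}), and let $\ph$ be a datum. Suppose that $k$ is constant, or that $\ph$ is finite and continuous.

i) Two isometric embeddings with null support function $\ph$ and the same differential at $o$ are equal.

ii) Suppose $\ph$ has no cusp. A linear isometric map $L:T_oM\to\R^{2,1}$ is the differential of such an embedding if and only if the slope of its image lies in $\Omega_\ph$.

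iii) The embedding $X$ with $\ph=0$ is unique up to $O^+(2,1)$. There is an injective homomorphism $\varrho:\mathrm{Iso}(M,g)\to O^+(2,1)$ with $X\circ\gamma=\varrho(\gamma)\circ X$.
\end{thm}

\begin{rem}
When $K\le-C_1$, part i) applies to every isometric embedding of $M$, and part iii) removes the lower curvature bound and the H\"older assumption from \cite[Theorem 1.3]{CY}. We do not settle uniqueness when the curvature decays and $\ph$ is discontinuous. Nor do we decide which cusps are possible for a particular surface.
\end{rem}

The proof in \cite{CY} solves an intrinsic equation for $-\frac12\langle X,X\rangle$, which is adapted to the vertex of the cone. We instead look for a fixed point of the Minkowski problem, chosen so that the solution has the right curvature in geodesic polar coordinates. Uniqueness is proved by counting fixed points of a map of $M$ associated with two embeddings. This follows the method of He and Schramm \cite{HS} for conformal maps and circle packings. A related count for convex surfaces in hyperbolic space appears in \cite{LLRZ}.

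Section 2 sets up an approximation and gives the zero and first order estimates. Section 3 contains the higher order estimates and the proof of Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Section 4, with one index computation left to the appendix.

\section{Zero and first order estimates}

\subsection{Outline of the proof}

Call an entire $C^2$ graph $\Sigma$ \emph{admissible} if $|DZ|<1$ and $D^2Z>0$. Its curvature satisfies
\begin{equation}\label{MA}
\det D^2Z=-K\,(1-|DZ|^2)^2 .
\end{equation}
We write $n$ for the future unit normal, $h$ for the second fundamental form, and $\hat X$ for the horizontal part of an embedding $X$. The following elementary facts are used repeatedly.

(a) Intrinsic distance on $\Sigma$ is at most the Euclidean distance between the projections.

(b) A geodesic satisfies $c''=h(c',c')n$. Hence $x_3-x\cdot\theta$ is strictly convex along it for each $\theta\in\mathbb S^1$.

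(c) If a convex $1$-Lipschitz function $Z$ has null support function $\ph$, then $Z\ge E_\ph$. Equality holds exactly where $Z$ has a subgradient of length one. The null support function of $E_\ph$ is $\ph$: if $c<\ph(\theta)$, lower semicontinuity gives $E_\ph(\rho\theta)\le\rho-c$ for large $\rho$.

(d) We have $\ph(\theta)=\sup_\Sigma\langle\,\cdot\,,(\theta,1)\rangle$. An isometry of $\R^{2,1}$ preserving time orientation therefore changes $\ph$ by a smooth reparametrization, a smooth positive factor and a smooth summand. It preserves cusps, and it carries the region $\{x_3\ge E_\ph\}$ to the corresponding region.

Assume (\ref{H}), and identify $M$ with $T_oM=\R^2$ by the exponential map. Choose compactly supported smooth functions $0\le\chi_j\le1$ with $\chi_j=1$ on $B_j$. Put
\[
\kappa_j=\chi_j|K|+(1-\chi_j)k(0),\qquad g_j=dr^2+J^2d\vartheta^2,
\]
where $J_{rr}=\kappa_jJ$, and $J=0$, $J_r=1$ at $r=0$. The metric $g_j$ is smooth and complete, and equals $g$ on $B_j$. Its curvature $-\kappa_j$ is at most $-k(r)$ and lies between two negative constants depending on $j$. Choose also smooth functions $\ph_j$ increasing to $\ph$. Then $E_{\ph_j}$ decreases to $E_\ph$.

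Given a linear isometric map $L:T_oM\to\R^{2,1}$ and $b\in\R^2$, we consider two normalizations:
\[
(N_b)\quad\hat X(o)=b,\ \ dX_o=\beta\circ L;\qquad\qquad(N)\quad dX_o=L .
\]
Here $\beta$ is the boost which takes the normal of the image of $L$ to $n(o)$ and fixes the vectors orthogonal to both.

\begin{prop}\label{approx}
For each $j$ and either normalization, $(M,g_j)$ has a normalized smooth isometric embedding $X_j$ with null support function $\ph_j$.
\end{prop}

This is proved in Section 3. Two things could go wrong as $j\to\infty$: the datum could be lost in the limit, or the images of a fixed ball could be unbounded. The next two subsections exclude these in turn.

\subsection{Zero order estimates}

For $\delta\ge0$ let $k_\delta=k(\delta+\cdot)$, with associated function $f_\delta$. For small $c>0$, the inequalities $f_\delta\ge cf(\delta+\cdot)$ and $f_\delta'\ge cf'(\delta+\cdot)$ hold at $r=1$. They persist for $r\ge1$, since both functions solve $u''=k_\delta u$. So $k_\delta$ also satisfies the integral condition in (\ref{H}).

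\begin{prop}\label{barrier}
Let $\Sigma$ be admissible, with null support function $\ph$. Suppose $K\le-k(d(P,\cdot))$ for some $P\in\Sigma$, with $k$ as in (\ref{H}). Then $\ph$ is a datum. If the point of $\Sigma$ over $y$ is within distance $\delta$ of $P$, then
\begin{equation}\label{bar}
Z(x)\le E_\ph(y)+H_{k_\delta}(|x-y|)\qquad\text{for all }x.
\end{equation}
\end{prop}

\begin{pf}
It suffices to prove that $Z\le H:=H_k(|\cdot|)$ whenever $P$ lies over $0$ and $\ph\ge0$. Indeed, translating and replacing $k$ by $k_\delta$ then gives (\ref{bar}). If $\ph\equiv+\infty$, the same bound would apply to every vertical translate of $\Sigma$, which is absurd.

The graph of $H$ is admissible, with metric $dr^2+f^2d\vartheta^2$, where $|x|=f(r)$. By Dini's theorem $\limsup_{|x|\to\infty}(Z-|x|)\le0$. Suppose $c=\sup(Z-H)>0$. Then $\omega=H+c-Z\ge0$ vanishes somewhere, but not identically.

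The function $m=H'/\sqrt{1-H'^2}=\sqrt{f'^2-1}$ of $\rho=|x|$ is increasing, and $m(0)=0$. Concavity of $t\mapsto\sqrt{1-t^2}$ gives $\sqrt{1-Z_\rho^2}\le\sqrt{1-H'^2}+m\omega_\rho$. Hence the curve of $\Sigma$ over the segment $[0,x]$ has length at most
\[
r+m\omega(x)-\int_0^{|x|}m'\omega\,d\rho\ \le\ r+m\omega(x).
\]
So over $x$ we have $-K\ge k(r+m\omega)\ge k(r)-C\omega$, with $C$ locally bounded. Subtracting the expressions (\ref{MA}) for the curvatures of the two graphs gives an elliptic inequality $a^{ij}\omega_{ij}+b^i\omega_i-C\omega\le0$. This contradicts the strong maximum principle.
\end{pf}

\begin{cor}\label{integral}
If $\Sigma$ is admissible and $K\le-C_1<0$, then
\[
\sqrt{C_1}\,(Z-E_\ph)\le\sqrt{1-|DZ|^2},\qquad\int_{\R^2}|K|\,(Z-E_\ph)^4\,dx\le\frac{\pi}{C_1^2}.
\]
\end{cor}

\begin{pf}
By convexity and (\ref{bar}), $Z(y)+DZ(y)\cdot\xi\le E_\ph(y)+\sqrt{1/C_1+|\xi|^2}$ for all $\xi$. Optimizing in $\xi$ gives the first inequality. The second follows from (\ref{MA}), since $DZ$ maps injectively into $\D$.
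\end{pf}

\subsection{First order estimates}

The next lemma is a case of a theorem of Alexandrov \cite{Al}. We include the short proof.

\begin{lem}\label{edge}
Let $Z\ge|x_1|$ be a convex function on $\R^2$ whose Monge-Amp\`ere measure has locally bounded density. If $Z$ vanishes at one point, then it vanishes on the whole $x_2$-axis.
\end{lem}

\begin{pf}
Otherwise we may assume that $Z(0)=0$ and that the convex function $\mu(t)=\min Z(\cdot,t)$ is positive for $t>0$. Let $|y_1|\le\frac12$ and $0<y_2<\mu(\delta)/(2\delta)$. Where $Z(x)\le y\cdot x$ we have $Z\le2y_2x_2$, hence $0\le x_2\le\delta$ and $|x_1|\le\mu(\delta)$. So $y$ is a subgradient of $Z$ at a point of this rectangle. Thus $\mu(\delta)/(2\delta)\le C\delta\mu(\delta)$, which fails for small $\delta$.
\end{pf}

For a single surface, part i) below is \cite[Theorem A]{BSS2}. From that paper we take the idea that a divergent geodesic of finite length approaches a null support plane and forces long spacelike segments. We need a version for sequences, with only local curvature bounds.

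\begin{prop}\label{escape}
Let $\ph$ be a datum without cusps. Let $\Sigma_j$ be admissible graphs with $Z_j\ge E_\ph$, and let $Z_j$ converge locally uniformly to a function $Z$ with null support function $\ph$. Let $P_j\in\Sigma_j$ be bounded. Suppose that for each $R$ the curvature of $\Sigma_j$ within distance $R$ of $P_j$ is bounded independently of $j$.

i) If $c_j\subset\Sigma_j$ are geodesics of bounded length starting at $P_j$, then their endpoints are bounded.

ii) If the $\Sigma_j$ are complete, then all subgradients of $Z$ have length less than one.
\end{prop}

\begin{pf}
The set $\{\ph<\infty\}$ has no isolated point, so $\Omega_\ph\ne\emptyset$. After a Lorentz transformation, $0\in\Omega_\ph$, and then $E_\ph\ge\eps|x|-C$.

Suppose i) fails. Along a subsequence, $c_j$ has unit speed and length at most $R$, and $x_3\to\infty$ at its endpoint. Let $\theta_j$ be the horizontal direction of its final velocity. We may assume $\theta_j\to\theta_0=(1,0)$. Along $c_j$ put
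\[
p=x_3+x\cdot\theta_j,\qquad q=x_3-x\cdot\theta_j,\qquad x_\perp=x\cdot\theta_j^\perp .
\]
The functions $p,q$ are convex, and $q'<0$ at the endpoint. So $q$ decreases, and the final value of $p$ tends to infinity.

Fix $p_0>1+\sup_jp(0)$, and keep only the final segment on which $p\ge p_0$. Its initial point is bounded, since $2x_3=p+q$ is bounded above there. On this segment $p'\ge1/R$ and $x_\perp'^2+p'|q'|=1$. Therefore $x_\perp$ is bounded, and $q$ is a convex decreasing function of $p$ with
\[
|dq/dp|\le R^2,\qquad\int|dq/dp|^{1/2}\,dp\le R .
\]
A subsequence of these functions converges to a convex nonincreasing function $Q$ on $[p_0,\infty)$ with $\int|Q'|^{1/2}\le R$. Since $|Q'|$ is monotone, $Q'=o(p^{-2})$, and so $Q=Q_\infty+o(1/p)$.

From now on $p=x_3+x_1$ and $q=x_3-x_1$, so the ambient metric is $dx_2^2-dp\,dq$. For each $p\ge p_0$ the graph of $Z$ contains an accumulation point $A_p$ of the curves $c_j$, with coordinates $p$, $q=Q(p)$ and $|x_2|\le C$. A point of this graph with $q<Q_\infty$ would be timelike separated from $A_p$ for large $p$, which is impossible. Hence $\ph(\theta_0)=-Q_\infty$. Translate vertically so that this value is $0$.

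As $\theta_0$ is not a cusp, after a reflection there are $t_i\downarrow0$ with $\ph(\cos t_i,\sin t_i)\le Ct_i$. Put $\tau_i=\tan(t_i/2)$. The inequality $Z_j\ge E_\ph$ shows that on every $\Sigma_j$
\begin{equation}\label{three}
q\ge0,\qquad p+q\ge-C,\qquad\tau_ip+q/\tau_i-2x_2\ge-C .
\end{equation}
Let $\Lambda_i$ be the boost $(p,q,x_2)\mapsto(\tau_ip,q/\tau_i,x_2)$. Since $pQ(p)\to0$, there are $p_i\to\infty$ with $\tau_ip_i\to0$ and $Q(p_i)/\tau_i\to0$. Choose points of curves $c_{j(i)}$ close enough to $A_{p_i}$ that their images under $\Lambda_i$ subconverge to a point of the $x_2$-axis.

The surfaces $\Lambda_i\Sigma_{j(i)}$ then subconverge to the graph of a convex function $\tilde Z$ that vanishes at this point. By (a), their parts over a fixed disc lie within bounded distance of $\Lambda_iP_{j(i)}$. So by (\ref{MA}) the Monge-Amp\`ere measure of $\tilde Z$ has locally bounded density. In the limit, (\ref{three}) becomes $\tilde Z\ge|x_1|$ and $\tilde Z\ge x_2-C$. This contradicts Lemma \ref{edge}, and proves i).

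If a unit vector $\theta$ is a subgradient of $Z$ at $x$, then $Z(x+t\theta)=Z(x)+t$ for $t\ge0$. For each $T$, the curve of $\Sigma_j$ over $[x,x+T\theta]$ has length at most $\big(2T\int_0^T(1-\partial_tZ_j)\,dt\big)^{1/2}$, which tends to $0$. This gives a divergent sequence of points at bounded distance from $P_j$. If the $\Sigma_j$ are complete, it contradicts i).
\end{pf}

\section{Higher order estimates and existence}

We use the interior theory of the Monge-Amp\`ere equation in the plane (see \cite{Fi}). Let $u$ be a convex Alexandrov solution on a disc, with $\det D^2u$ between two positive constants. Then $u$ is strictly convex and has a $C^{1,\alpha}$ bound on each smaller disc. The exponent and the bound depend only on the constants, the discs and $\sup|u|$. A H\"older bound for $\det D^2u$ gives in addition an interior H\"older bound for $D^2u$.

Moreover, a $C^{2,\alpha}$ isometric immersion $X$ of a smooth metric with $K<0$ is smooth. Indeed, $z=x_3\circ X$ solves the elliptic equation $\det\nabla^2z/\det g=-K(1+|\nabla z|^2)$, so it is smooth, and $\hat X$ is a local isometry from $g+dz^2$ to the Euclidean plane.

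\medskip
\begin{pf}[Proof of Proposition \ref{approx}]
Drop the index $j$, and let $0<a\le\kappa\le A$. Let $\psi:\D\to[a,A]$ be locally H\"older continuous. By \cite[Theorems E and F]{BSS1} there is a unique entire convex spacelike graph $\Sigma_\psi$ with null support function $\ph$ and curvature $-\psi(DZ_\psi)$, and $DZ_\psi$ maps $\R^2$ bijectively onto $\D$. The Legendre transform $s_\psi=Z_\psi^*$ solves
\[
\det D^2s_\psi=\psi^{-1}(1-|y|^2)^{-2}\quad\text{in }\D .
\]
So $\Sigma_\psi$ is admissible and locally $C^{2,\alpha}$. Taking Legendre transforms in (c) and (\ref{bar}) gives
\begin{equation}\label{dual}
E_\ph^*-a^{-1/2}\sqrt{1-|y|^2}\le s_\psi\le E_\ph^* .
\end{equation}
Thus $s_\psi$ is bounded, and $Ds_\psi$ has local H\"older bounds, all independent of $\psi$.

The induced metric of $\Sigma_\psi$ is $C^{1,\alpha}$ with H\"older continuous curvature. It is therefore $C^{2,\alpha}$ in isothermal coordinates, and the usual theory of geodesics and Jacobi fields applies. It is complete by Proposition \ref{escape} i), applied to a constant sequence.

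The normalization selects a point $P\in\Sigma_\psi$: the point over $b$ in case $(N_b)$, and the point with the same slope as the image of $L$ in case $(N)$. By the Cartan--Hadamard theorem,
\[
Y_\psi=\exp_P\circ\,\beta\circ L:T_oM\to\Sigma_\psi
\]
is a diffeomorphism with $1$-Lipschitz inverse. By (a), $\hat Y_\psi^{-1}$ is $1$-Lipschitz between Euclidean planes. Define
\[
\mathcal T\psi=\kappa\circ\hat Y_\psi^{-1}\circ Ds_\psi:\D\to[a,A].
\]
Since $\kappa$ is Lipschitz, $\mathcal T\psi$ satisfies a H\"older bound on each disc $\{|y|\le1-1/i\}$, independent of $\psi$. Let $\mathcal P$ be the set of functions $\D\to[a,A]$ satisfying these bounds. It is convex, it is compact for locally uniform convergence, and $\mathcal T\mathcal P\subset\mathcal P$.

To see that $\mathcal T$ is continuous, let $\psi_m\to\psi$ in $\mathcal P$. The $s_{\psi_m}$ are precompact in $C^2_{loc}$. By (\ref{dual}) and the comparison principle, every limit equals $s_\psi$. Hence $Z_{\psi_m}\to Z_\psi$ in $C^2_{loc}$, and the Christoffel symbols converge locally uniformly. Geodesics of $\Sigma_\psi$ are determined by their initial data, so $Y_{\psi_m}\to Y_\psi$ locally uniformly. The maps $\hat Y_{\psi_m}^{-1}$ are $1$-Lipschitz and therefore converge too.

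The Schauder--Tychonoff theorem gives $\psi$ with $\mathcal T\psi=\psi$. This says that the curvature of $\Sigma_\psi$ at $Y_\psi(v)$ is $-\kappa(v)$ for all $v$. By the Jacobi equation in polar coordinates, $Y_\psi$ is an isometry of $(M,g_j)$ onto $\Sigma_\psi$. It is conformal in isothermal coordinates, hence $C^{2,\alpha}$, hence smooth.
\end{pf}

\begin{prop}\label{limit}
Let $\ph$ be any datum, let $X_j$ be as in Proposition \ref{approx}, and suppose $\hat X_j(o)\to b$. Along a subsequence, $Z_j$ converges locally uniformly to a function $Z_\infty$ with null support function $\ph$, and the following hold.

i) If $Z_\infty(b)>E_\ph(b)$, then $X_j$ converges in $C^2$ near $o$ to a smooth isometric immersion.

ii) If $\ph$ has no cusp, then $X_j$ converges in $C^2_{loc}$ to a smooth isometric embedding of $(M,g)$ onto the graph of $Z_\infty$.
\end{prop}

\begin{pf}
For $y\in\R^2$ and $\delta=|y|+\sup_j|\hat X_j(o)|$, Proposition \ref{barrier} and (a) give
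\[
E_\ph(x)\le Z_j(x)\le E_{\ph_j}(y)+H_{k_\delta}(|x-y|).
\]
So a subsequence converges. Since $H_{k_\delta}(\rho)-\rho\to0$, the null support function of the limit at $\theta$ lies between $y\cdot\theta-E_\ph(y)$ and $\ph(\theta)$, for every $y$. By (c) it equals $\ph$.

Let $U=\{Z_\infty>E_\ph\}$. By (c), $|DZ_j|$ stays away from $1$ on compact subsets of $U$. By (a), the maps $\hat X_j^{-1}$ are $1$-Lipschitz and send each bounded set into a fixed ball, on which $g_j=g$ for large $j$. So the right side of (\ref{MA}) lies locally in $U$ between positive constants. The $C^{1,\alpha}$ estimate makes it uniformly H\"older, and hence $Z_j$ has local $C^{2,\alpha}$ bounds in $U$. The equation $\nabla^2X_j=h_jn_j$ then bounds $X_j$ in $C^{2,\alpha}$ on the preimage of each compact subset of $U$.

If $b\in U$, the preimage of a small disc about $b$ contains a fixed ball about $o$, which proves i). If $\ph$ has no cusp, Proposition \ref{escape} shows that $U=\R^2$ and that $X_j(B_R)$ is uniformly bounded for each $R$. The limit is a smooth isometric immersion of $M$ into the graph of $Z_\infty$. As $M$ is complete, it is an embedding onto that graph.
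\end{pf}

\begin{pf}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{limit} ii) with the normalization $(N_0)$. The bounds (\ref{pinch}) follow from (c) and from (\ref{bar}) with $y=0$ and $\delta=0$.
\end{pf}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

\subsection{Sharpness}

\begin{pf}[Proof of Theorem \ref{t2}]
i) Let the cusp be at $\theta_0=(1,0)$, with $\ph(\theta_0)=0$, and put $p=x_3+x_1$, $q=x_3-x_1$. A point with $q=0$ lies in $\{x_3\ge E_\ph\}$ if
\[
x_2\sin t-p\sin^2(t/2)\le\ph(\cos t,\sin t)\quad\text{for all }t .
\]
Because of the cusp, this holds on any bounded range of $x_2$ once $p$ is large. So there is a nondecreasing function $A=A(\lambda)\le\lambda$, tending to infinity, such that it holds for $p=\lambda$ and $|x_2|\le A$ when $\lambda$ is large. Take $M$ rotationally symmetric, with $K\le-1$ and with $|K|$ growing so fast that, for all large $\lambda$,
\begin{equation}\label{fast}
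|K|\ge\lambda^6\quad\text{on }\{r\ge A(\lambda)/8-10\}.
\end{equation}

Suppose $M$ embeds onto a graph $\Sigma$ with null support function $\ph$. Apply the boost $(p,q)\mapsto(p/\lambda^2,\lambda^2q)$, and write $\tilde Z,\tilde E$ for the transforms of $Z,E_\ph$. For $|t|\le A$ we have $\tilde E(0,t)\le1/\lambda$, so $\tilde Z(0,t)\le2$ by Corollary \ref{integral}.

On $\Sigma$ we have $q>0$. Since $\Sigma$ lies above a spacelike plane, also $p\ge-C(1+q+|x_2|)$. For large $\lambda$ the boosted surface therefore satisfies $q>0$ and $p\ge-1-q/2$ where $|x_2|\le A$. It follows that, for $|t|\le A$, the minimum $\mu(t)$ of $\tilde Z(\cdot,t)$ lies in $[-1,2]$ and is attained at a point $P_t$ of the surface with $|x_1|\le8$. The function $\mu$ is convex, so $|\mu'|\le6/A$ on $[-A/2,A/2]$. At $P_t$ the slope is $(0,\mu'(t))$.

The geodesically convex function $x_3\pm x_2$ thus has intrinsic gradient of length at most $2$ at $P_{\pm A/2}$. Its value there exceeds its value at $P_0$ by at least $A/2-3$. Hence $d(P_0,P_{\pm A/2})\ge A/4-2$, and one point of each pair has $r\ge A/8-1$. By (a) and (\ref{fast}), there are $t_-\le0\le t_+$ in $[-A/2,A/2]$ such that $|K|\ge\lambda^6$ over the unit discs centred at $(0,t_\pm)$.

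Let $\eta=(\tilde Z-\tilde E)(0,t_\pm)\le1$. Then $\tilde Z-\tilde E\ge\eta/2$ on the concentric disc of radius $\eta/4$, so Corollary \ref{integral} gives $\lambda^6\eta^6\le256$. Thus $\tilde Z(0,t_\pm)\le4/\lambda$, and by convexity
\[
0<\sigma(\lambda):=\tilde Z(0,0)\le4/\lambda .
\]
Undoing the boost, we obtain a curve $p=\lambda^2\sigma$, $q=\sigma/\lambda^2$, $x_2=0$ in $\Sigma$. Its length is at most $\int2\sigma\,d\lambda/\lambda<\infty$. By completeness it converges to a point of $\Sigma$ with $q=0$, a contradiction.

ii) Suppose $X(M)$ lies in the open future cone of the origin. As shown in \cite{CY}, the positive function $u=-\frac12\langle X,X\rangle$ satisfies
\begin{equation}\label{u}
\det(\nabla^2u+g)/\det g=-K(|\nabla u|^2+2u),\qquad\nabla^2u+g=-\langle X,n\rangle h>0 .
\end{equation}
For $T>0$, consider the embedding of $M$ as the surface of revolution $|x|=f(r)$, $x_3=T+\int_0^r\sqrt{f'^2-1}$. Since $f'-\sqrt{f'^2-1}\ge1/(2f')$, this surface leaves the cone. Its function $u_T$ is thus positive and satisfies (\ref{u}) on a ball, and vanishes on the boundary. By (\ref{u}), $u_T-u$ has no positive interior maximum. Hence $u(o)\ge u_T(o)=T^2/2$ for every $T$, which is absurd.
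\end{pf}

\subsection{Fixed point indices}

Let $X^0,X^1$ be isometric embeddings of metrics $g^0,g^1$, each equal to $g$ or to some $g_j$. Suppose $\hat X^0,\hat X^1$ induce the same orientation. Put $w=Z^1-Z^0$ and $Z^t=Z^0+tw$. The graphs $\Sigma^t$ of $Z^t$ are admissible for $0\le t\le1$. Their orthogonal trajectories project to the solutions of
\begin{equation}\label{flow}
\dot x=w(x)\,\frac{DZ^t(x)}{1-|DZ^t(x)|^2}.
\end{equation}
Let $\Phi$ be the time-one map, on the open set where it exists, and set
\[
F=(\hat X^1)^{-1}\circ\Phi\circ\hat X^0 .
\]
This map preserves orientation. Exchanging $X^0$ and $X^1$ replaces it by its inverse.

Along a trajectory, $w$ is multiplied by a smooth positive factor. The normal speed is $\nu=w(1-|DZ^t|^2)^{-1/2}$, and the induced metric changes at the rate $2\nu h$. Hence
\begin{equation}\label{variation}
F^*g^1-g^0=(w\circ\hat X^0)\,S,\qquad S\text{ smooth and positive definite}.
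\end{equation}
(For nested surfaces, compare the $1$-Lipschitz maps used in \cite{BSS2}.) A \emph{descending} trajectory, that is, a forward one in $\{w\le0\}$ or a backward one in $\{w\ge0\}$, exists for the whole time interval. Indeed, it stays in the causal past of its starting point and above a spacelike support plane of the lower surface, hence in a compact set.

\begin{lem}\label{local}
Let $z$ be a fixed point of $F$ near which $g^0=g^1$. Either $X^0=X^1$ near $z$, or $z$ is an isolated fixed point whose index $m\ge1$ is the order of vanishing of $F-\mathrm{id}$. In the second case, suppose $X^0(z)=X^1(z)$. Then $m\ge2$ if $dX^1_z$ and $dX^0_z$ differ by the boost between the two normals, and $m\ge3$ if $dX^1_z=dX^0_z$.
\end{lem}

\begin{pf}
By (\ref{variation}), $dF_z$ is a strict contraction, a strict expansion or a rotation. As $\det dF_z>0$, we get $\det(I-dF_z)>0$ unless $dF_z=I$. So assume $dF_z=I$.

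Take coordinates centred at $z$ in which the metric has matrix $G$ with $G(0)=I$, and write $F=\mathrm{id}+\xi$. With $\mathcal A=(G\circ F)(I+\frac12D\xi)$, equation (\ref{variation}) reads
\[
\mathcal A^TD\xi+D\xi^T\mathcal A+(G\circ F-G)=(w\circ\hat X^0)\,S .
\]
Modulo $S$, this is a homogeneous linear system of two equations for $\xi$, with smooth coefficients. It is elliptic near $0$, because the symmetric product of two nonzero covectors is neither zero nor definite. By the similarity principle for such systems \cite{Ve}, either $\xi\equiv0$ near $0$, or $\xi$ vanishes to a finite order $m\ge2$. In the first case $w\circ\hat X^0\equiv0$, so $X^0=X^1$ near $z$.

In the second case the leading term satisfies $D\xi_m+D\xi_m^T=w_{m-1}S(0)$, where $w_{m-1}$ is the part of degree $m-1$ of $w\circ\hat X^0$. Regard $\xi_m$ as a $1$-form, and use a complex linear coordinate $\zeta$ orthonormal for $S(0)$. The equation becomes the Cauchy--Riemann system, so $\xi_m=c\zeta^m$ with $c\ne0$. Thus $z$ is isolated, of index $m$. Also $w_{m-1}=2\,\mathrm{Re}(mc\zeta^{m-1})\not\equiv0$, so $m\ge3$ if the two graphs are tangent.

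Finally, let $X^0(z)=X^1(z)$. The trajectory of this point is stationary, and tangent vectors carried by the flow have normal derivative. So they are parallel transported along the path of normals $n^t$ in the hyperbolic plane. This path is a geodesic segment, since $DZ^t$ is affine in $t$, and transport along it is the boost $\beta$. Hence $dF_z=(dX^1_z)^{-1}\beta\,dX^0_z$, which is $I$ in both cases of the statement.
\end{pf}

By the lemma, on a connected open set where $g^0=g^1$, the interior of $\{X^0=X^1\}$ is closed. So either the embeddings agree on that set, or all fixed points in it are isolated and have positive index. We call the sum of the indices the \emph{count} of the pair in that set. It is symmetric in $X^0,X^1$.

Near a point $z$ with $X^0(z)=X^1(z)$, the construction and the lemma are local. If $z$ has index $m$, then any pair that is $C^2$-close near $z$ has count $m$ in a small disc about $z$, by invariance of the degree.

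\begin{lem}\label{one}
Suppose $g^0=g^1$ near $\bar B_R$, and $X^0(\partial B_R)$ lies strictly above $\Sigma^1$. Then the count in $B_R$ is at most $1$.
\end{lem}

\begin{pf}
A component of $\{w>0\}$ that meets $\hat X^0(B_R)$ is contained in it, so $F$ is defined near $\bar B_R$. Increasing $R$ slightly, we may assume there is no fixed point on $\partial B_R$.

In polar coordinates write $F(\zeta)=\lambda Re^{i\tilde\vartheta}$ for $\zeta=Re^{i\vartheta}$. The loop $1-F(\zeta)/\zeta$ meets the negative real axis where $\lambda>1$ and $\tilde\vartheta=\vartheta$. There $F$ strictly contracts by (\ref{variation}), and the coefficient $J$ of $g^1$ increases with $r$. Hence $d\tilde\vartheta/d\vartheta<1$, and the crossing is transverse and clockwise. So this loop has winding number at most $0$, and $\zeta-F(\zeta)$ has winding number at most $1$.
\end{pf}

\begin{lem}\label{two}
Suppose $g^0=g^1=g_j$, and the null support functions $\ph^0,\ph^1$ are smooth. If $\ph^0-\ph^1$ has no zero, or exactly two zeros, both simple, then the count in $M$ is at most $2$.
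\end{lem}

This lemma is proved in the appendix.

\subsection{Uniqueness and classification}

\begin{pf}[Proof of Theorem \ref{t3}]
We begin with ii). For finite $\ph$ we have $\Omega_\ph=\D$. For constant $k$, the function $Z-E_\ph$ is bounded, so the open set $DZ(\R^2)$ lies in the closed convex hull of $\{\ph<\infty\}$. In both cases the condition on $L$ is necessary, whether or not $\ph$ has cusps.

Conversely, let the slope be $y_0\in\Omega_\ph$, and take $X_j$ normalized by $(N)$. By Proposition \ref{limit} it suffices to bound $b_j=\hat X_j(o)$, the minimum point of $Z_j-y_0\cdot x$. If $k$ is constant, then $Z_j(0)$ is bounded and $E_\ph-y_0\cdot x$ tends to $+\infty$ at infinity, so $b_j$ is bounded.

If $\ph$ is continuous, let $|\ph_j|\le C_0$, and suppose $|b_j|\to\infty$. Put $R=(2C_0+1)/(1-|y_0|)$ and $b_j'=b_j-Rb_j/|b_j|$. Then
\[
Z_j(b_j')\ge|b_j|-C_0-R|y_0|=|b_j'|+C_0+1 .
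\]
So the timelike segment from $(0,0,C_0)\in\{x_3\ge E_{\ph_j}\}$ to $(b_j',Z_j(b_j'))$ has length tending to infinity. But (\ref{bar}), in a Lorentz frame in which this segment is vertical, bounds its length by $H_{k_R}(0)$. This proves ii).

For i), let $X$ be an embedding with null support function $\ph$ and graph function $Z$. Take $X_j$ normalized by $(N_b)$, with $b=\hat X(o)$ and $L=dX_o$, and pass to the subsequence of Proposition \ref{limit}. Write $e_3=(0,0,1)$.

\emph{Step 1. Both $Z-E_\ph$ and $Z_\infty-E_\ph$ tend to $0$ at infinity.} For continuous $\ph$ this follows from Dini's theorem and $E_\ph(\rho\theta)\ge\rho-\ph(\theta)$. For constant $k$, both functions are Lipschitz, and they belong to $L^4(\R^2)$ by Corollary \ref{integral} and Fatou's lemma.

\emph{Step 2. Given $\eps>0$, there is $R\ge1$ such that, for large $j$ and all $|t|\ge\eps$, the pair $(X+te_3,X_j)$ has count at most $1$ in $B_R$.} Choose $R$ so that both functions of Step 1 are less than $\eps$ on $\{|x-b|\ge R\}$. By (a), this set contains $\hat X(\partial B_R)$ and $\hat X_j(\partial B_R)$. If $t\le-\eps$, then $Z_j\ge E_\ph>Z+t$ on $\hat X_j(\partial B_R)$. If $t\ge\eps$, then $Z_j<Z+t$ on the compact set $\hat X(\partial B_R)$ for large $j$. In both cases Lemma \ref{one} applies.

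\emph{Step 3. $X_j\to X$ in $C^2$ near $o$.} For $t=Z_j(b)-Z(b)$, the pair $(X+te_3,X_j)$ either agrees on $B_j$ or has index at least $2$ at $o$, by Lemma \ref{local}. Step 2 excludes both when $|t|\ge\eps$ and $j$ is large. Hence $Z_\infty(b)=Z(b)>E_\ph(b)$. By Proposition \ref{limit} i), $X_j$ converges near $o$ to some $X'$, with $X'(o)=X(o)$ and $dX'_o=\beta\circ dX_o$. Unless $X'=X$ near $o$, the pair $(X,X')$ has index at least $2$ at $o$. Then $(X+\eps e_3,X_j)$ has count at least $2$ for small $\eps$ and large $j$, contrary to Step 2.

\emph{Step 4.} Let $Y$ be a second embedding with the same $\ph$ and with $dY_o=dX_o$. Along a further subsequence, Step 3 gives embeddings $Y_j$ of $g_j$, with null support function $\ph_j$, that converge to $Y$ near $o$. Put $v=X(o)-Y(o)$.

If $X\ne Y+v$, this pair has index at least $3$ at $o$. Then $(X_j,Y_j+v')$ has count at least $3$ for large $j$ and all $v'$ near $v$. Choose $v'$ with $\langle v',v'\rangle\ne0$. The two null support functions differ by $\langle v',(\theta,1)\rangle$, which has no zero or two simple zeros. This contradicts Lemma \ref{two}.

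Hence $X=Y+v$, and $\langle v,(\theta,1)\rangle=0$ wherever $\ph$ is finite. Since $\Omega_\ph\ne\emptyset$, there are at least three such $\theta$, and so $v=0$. This proves i).

For iii), the group $O^+(2,1)$ preserves the condition $\ph=0$ and acts simply transitively on the maps $L$. By i), it acts simply transitively on the embeddings with $\ph=0$. Applying this to $X\circ\gamma$ defines $\varrho$, which is an injective homomorphism.
\end{pf}

\section{Appendix}

\begin{pf}[Proof of Lemma \ref{two}]
Write $x=\rho\theta$, $\ph^t=(1-t)\ph^0+t\ph^1$ and $w_\infty=\ph^0-\ph^1$.

\emph{Asymptotics.} Since $\ph^i$ is smooth, for each $\theta$ there is $y$, bounded uniformly in $\theta$, with $E_{\ph^i}(y)=y\cdot\theta-\ph^i(\theta)$. One can take $y=(\ph^i)'(\theta)\theta^\perp+C\theta$ with $C$ large. Now (\ref{bar}), with a constant curvature bound for $g_j$, gives
\[
0\le Z^t(\rho\theta)-\rho+\ph^t(\theta)\le C/\rho .
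\]
In particular $w\to w_\infty$ uniformly. If $w_\infty$ has no zero, Lemma \ref{one} finishes the proof. So assume it has two.

Convexity in $\rho$ gives $1-\partial_\rho Z^t=O(\rho^{-2})$. As $|DZ^t|<1$, it follows that $DZ^t=\theta+O(1/\rho)$ and $1-|DZ^t|^2=O(\rho^{-2})$. Thus, outside a fixed disc, a descending trajectory of (\ref{flow}) moves inward, with
\begin{equation}\label{traj}
\Big|\frac{d\theta}{d\rho}\Big|\le\frac C{\rho^2},\qquad\Big|\frac d{dt}\frac1\rho\Big|\ge\frac{|w|}C .
\end{equation}
Suppose the starting points of descending trajectories tend to infinity in a direction $\theta$. By (\ref{traj}), along a subsequence their endpoints are bounded or tend to infinity in the same direction. If $w_\infty(\theta)\ne0$, they are bounded.

\emph{Boundary maps.} Along a geodesic ray from $X^i(o)$, the sets $\{\theta:(x_3-x\cdot\theta)'\le0\}$ are nonempty, compact and decreasing, by (b). So for some $\theta$ the function $x_3-x\cdot\theta$ is nonincreasing on the whole ray. Then $|x|-x\cdot\theta\le C$ and $|x|\ge r-C$, so $x/|x|\to\theta$ uniformly over all rays.

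Different rays have different limits. Otherwise, as the curvature is bounded above by a negative constant, the segments joining far points of the two rays would subconverge to a complete geodesic. The strictly convex function $x_3-x\cdot\theta$ would be bounded above on it, which is impossible.

Therefore $(\hat X^i)^{-1}$ extends to a homeomorphism of the radial compactifications of $\R^2$ and $M=T_oM$. Let $e^i:\mathbb S^1\to\mathbb S^1$ be its boundary map. Orient $M$ so that these maps preserve orientation.

Suppose the count is at least $3$. This persists under small motions of $X^1$. Rotate $X^1$ slightly about the vertical axis, and then translate it slightly so that the two zeros of $w_\infty$ return to their places. No new zero appears, and $e^1$ is composed with a small rotation. So we may assume that $e^0\ne e^1$ at both zeros.

\emph{The winding number.} Define continuous maps $G^0,G^1:\R^2\to M$ by
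\[
(\hat X^0G^0(x),\ \hat X^1G^1(x))=
\begin{cases}(x,\ \Phi(x)),&w(x)\le0,\\ (\Phi^{-1}(x),\ x),&w(x)\ge0 .\end{cases}
\]
The map $G^0$ is an orientation preserving homeomorphism onto the domain of $F$, and $G^1=F\circ G^0$. So the count is the sum of the indices of the zeros of $V=G^1-G^0$.

Let $\rho\to\infty$. By the two preceding steps, the direction of $V(\rho\theta)$ converges locally uniformly to $e^1(\theta)$ on the arc $\{w_\infty>0\}$, and to $-e^0(\theta)$ on the arc $\{w_\infty<0\}$. As $\theta$ tends to a zero $\theta_*$, along subsequences each $G^i$ is bounded or diverges in the direction $e^i(\theta_*)$, and at least one diverges. Since $e^0(\theta_*)\ne e^1(\theta_*)$, the vector $V$ stays in a fixed open half-plane for $\theta$ near $\theta_*$ and $\rho$ large.

Thus $V\ne0$ on large circles. Its argument increases by less than $\pi$ near each zero, and by less than $2\pi$ on each of the two remaining arcs. The total is less than $6\pi$, so the count is at most $2$, a contradiction.
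\end{pf}

\end{document}
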